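\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\operatorname{\mathsf E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\nc}{{\mathrm{nc}}}
\newcommand{\si}{\sigma}
\newcommand{\ep}{\varepsilon}

\title{Best possible bounds of the von Bahr--Esseen type\\ for noncommutative martingales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pinelis's sharp form of the von Bahr--Esseen inequality for real-valued martingales is shown to hold for noncommutative martingales, for his entire class of moment functions and with the same constant factors. Martingales with values in matrix spaces and Hilbert spaces are special cases. For an arbitrary differentiable even convex moment function, noncommutativity is shown to cost at most a factor of $2$, and this factor cannot be lowered. The proofs rest on two sharp trace inequalities for Taylor remainders. A concentration inequality for random matrices is given as an application.
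\end{abstract}

\tableofcontents

\section{Summary and discussion}

\subsection{Summary}

Let $\M$ be a von Neumann algebra with a faithful normal finite trace $\tau$. The basic example is the algebra of bounded random $d\times d$ matrices with $\tau=\E\tr$, and $d=1$ is the classical setting. For a closed densely defined operator $X$ affiliated with $\M$, put $|X|:=(X^*X)^{1/2}$, and let $W^*(X)$ be the smallest unital von Neumann subalgebra with which $X$ is affiliated.

Take such operators $X_1,\dots,X_n$, not necessarily bounded or self-adjoint, and let $S_j:=X_1+\dots+X_j$. Extending a term from \cite{P15}, call $(S_j)_{j=1}^n$ a \emph{v-martingale} if, for $j=2,\dots,n$,
\[
\tau|X_j|<\infty\quad\text{and}\quad\tau(WX_j)=0\ \text{ for all }W\in W^*(S_{j-1}).
\]
Every noncommutative martingale has this property. For real random variables it says that $\E(X_j\,|\,S_{j-1})=0$.

We use two classes of moment functions:
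\begin{align*}
\F&:=\{f\in C^1(\R)\colon f\text{ is even and convex},\ f(0)=0,\ f\not\equiv0\},\\
\F_{1,2}&:=\{f\in\F\colon f'\text{ is concave on }[0,\infty)\}.
\end{align*}
Apart from the zero function, $\F_{1,2}$ is the class of \cite{P15}. For $f\in C^1(\R)$ let
\[
D_f(x,y):=f(x+y)-f(x)-yf'(x),\qquad M_f(y):=\sup_{x\in\R}D_f(x,y),
\]
and for $f\in\F$ let
\[
C_f:=\inf\{C\ge0\colon M_f\le Cf\},\qquad\inf\emptyset:=\infty .
\]
The inequalities to be studied are
\begin{align}
\tau f(|S_n|)&\le\tau f(|X_1|)+\sum_{j=2}^n\tau h(|X_j|),\label{eq:h}\\
\tau f(|S_n|)&\le\tau f(|X_1|)+C\sum_{j=2}^n\tau f(|X_j|).\label{eq:C}
\end{align}
Pinelis \cite[Theorem 1.1]{P15} proved \eqref{eq:C} for \emph{real-valued} v-martingales and $f\in\F_{1,2}$. His best possible constant is $\sup_{0<x<s}D_f(x,-s)/f(s)\in[1,2]$, which equals our $C_f$ by \eqref{eq:loc} below.

\begin{theorem}\label{th}
Let $n\ge2$.
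\begin{enumerate}[(I)]
\item If $f\in\F_{1,2}$, then every v-martingale in every $(\M,\tau)$ satisfies \eqref{eq:h} with $h=M_f$, and hence \eqref{eq:C} with $C=C_f$.
\item If $f\in\F$ is arbitrary, then every v-martingale in every $(\M,\tau)$ satisfies \eqref{eq:h} with $h=2M_f$, and hence \eqref{eq:C} with $C=2C_f$ when $C_f<\infty$.
\item Let $f\in\F$, and let $h$ be continuous on $[0,\infty)$ with $h(y)=o(y)$ as $y\downarrow0$. If \eqref{eq:h} holds for all real-valued martingales, then $h\ge M_f$ on $[0,\infty)$. In particular, neither the function nor the constant in part (I) can be reduced.
\item For every $\kappa<2$ there are $f\in\F$ with $C_f<\infty$ and a martingale of bounded real symmetric random matrices for which \eqref{eq:C} fails with $C=\kappa C_f$.
\end{enumerate}
\end{theorem}

Let $C_f^\nc$ be the least $C$ for which \eqref{eq:C} holds in all $(\M,\tau)$. The theorem then gives
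\[
C_f^\nc=C_f\ \text{ on }\F_{1,2},\qquad
C_f\le C_f^\nc\le2C_f\ \text{ on }\F,\qquad
\sup_{f\in\F,\ C_f<\infty}\frac{C_f^\nc}{C_f}=2 .
\]
So the same functions $f\in\F$ admit a von Bahr--Esseen bound in the real and in the noncommutative setting. On the other hand, the natural guess that the best constants agree on all of $\F$ is false. For an individual $f\in\F\setminus\F_{1,2}$, we do not determine where $C_f^\nc$ lies in $[C_f,2C_f]$.

\subsection{Discussion}

Below we state the two trace inequalities behind Theorem~\ref{th}, then give some special cases and an application, and finally compare the results with earlier work.

\subsubsection{Two trace inequalities}

For $f\in C^1(\R)$ and self-adjoint $A,B\in\M$, let
\[
\Delta_f(A,B):=\tau\big(f(A+B)-f(A)-f'(A)B\big).
\]
The first proposition yields part (I) of the theorem. It finds the largest value of this remainder for each given $B$.

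\begin{proposition}\label{prop:uni}
Let $f\in C^1(\R)$ be such that $f'$ is convex on $(-\infty,0]$ and concave on $[0,\infty)$. Then for every self-adjoint $B\in\M$
\begin{equation}\label{eq:uni}
\max_{A=A^*\in\M}\Delta_f(A,B)=\tau M_f(B),
\end{equation}
and the maximum is attained at a function of $B$.
\end{proposition}

\begin{remark}
Here $f$ need not be even or convex. For instance, if $f\in\F$ and $f'$ is \emph{convex} on $[0,\infty)$, then the proposition applies to $-f$. It gives the sharp lower bound $\Delta_f(A,B)\ge\tau m_f(B)$, where $m_f(y):=\min_xD_f(x,y)$.
\end{remark}

The second proposition, which yields part (II), puts no restriction on the shape of $f$.

\begin{proposition}\label{prop:mod}
Let $\omega\colon[0,\infty)\to[0,\infty)$ be concave, and let $f\in C^1(\R)$ satisfy $f'(x+r)-f'(x)\le\omega(r)$ for all $x\in\R$ and $r>0$. Put $\Omega(y):=\int_0^y\omega(r)\,dr$. Then for all self-adjoint $A,B\in\M$
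\begin{equation}\label{eq:mod}
\Delta_f(A,B)\le\tau\,\Omega(|B|).
\end{equation}
\end{proposition}

If $\omega(0+)=0$, equality holds in \eqref{eq:mod} for $f(x)=\Omega(x_+)$, $A=0$ and $B\ge0$. Here and below, $x_+:=\max(x,0)$.

\subsubsection{Special cases and an application}

For $f=|\cdot|^p$ with $p\in(1,2]$, homogeneity gives $M_f=C_ff$, where
\[
C_f=\max_{0\le x\le1}\big[(1-x)^p-x^p+px^{p-1}\big].
\]
For other $f$, the bound \eqref{eq:h} can be much smaller than \eqref{eq:C}. Consider the functions
\[
\psi_t(x):=x^2-(|x|-t)_+^2,\qquad t\in(0,\infty],
\]
which generate the cone $\F_{1,2}$. For finite $t$ one has $C_{\psi_t}=2$ by \cite{P15}, whereas $M_{\psi_t}=\psi_{2t}$, which is half of $2\psi_t$ on $[-t,t]$. For real martingales, this refinement is implicit in the proof in \cite{P15}.

\begin{corollary}\label{cor:cases}
Parts (I) and (II) of Theorem~\ref{th} remain true in each of the following settings.
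\begin{enumerate}[(i)]
\item The $X_j$ are random vectors in a separable Hilbert space, with $\E\|X_j\|<\infty$ and $\E(X_j\,|\,S_{j-1})=0$ for $j\ge2$, and $\tau f(|X|)$ is read as $\E f(\|X\|)$.
\item The trace $\tau$ is only semifinite, and $(S_j)$ is a martingale in $L^1(\M)+L^2(\M)$ with respect to von Neumann subalgebras $\M_1\subseteq\dots\subseteq\M_n$ on which $\tau$ is semifinite.
\end{enumerate}
\end{corollary}

Next is a matrix counterpart, in resampling form, of the concentration inequality in \cite{P15}.

\begin{corollary}\label{cor:conc}
Let $Y=g(\xi_1,\dots,\xi_n)$ be an integrable random $d\times d$ matrix, where $\xi_1,\dots,\xi_n$ are independent. Let $Y^{(i)}$ be obtained from $Y$ by replacing $\xi_i$ with an independent copy. Then for $f\in\F_{1,2}$
\[
\E\tr f(|Y|)\le\tr f(|\E Y|)+\sum_{i=1}^n\E\tr M_f\big(|Y-Y^{(i)}|\big).
\]
\end{corollary}

\subsubsection{Comparisons with known results}

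For real variables and $f=|\cdot|^p$, von Bahr and Esseen \cite{vBE} obtained the constant $2$, and the best constant in \eqref{eq:C} is due to Pinelis \cite{P15}. He later carried the power case over to Hilbert spaces by averaging over spheres \cite{P22}. Corollary~\ref{cor:cases}(i) extends that result to all of $\F_{1,2}$.

The closest noncommutative result is Hein\"avaara's theorem \cite{H} that every two-dimensional real subspace of the Schatten class $S_p$ embeds isometrically into $L^p$. It implies \eqref{eq:uni} for matrices and $f=|\cdot|^p$, because $\Delta_f(A,B)$ is then determined by the function $t\mapsto\|A+tB\|_p^p$. Related planar measures for von Neumann algebras are constructed in \cite{PRT,Z}. We therefore claim no novelty for the power functions. The new content is the treatment of non-homogeneous $f$. Part (IV) shows that for such $f$ there is no general principle transferring sharp bounds from scalars to matrices.

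Sharp inequalities for \emph{squared} noncommutative $L^p$-norms, with constant $p-1$, are proved in \cite{BCL,RX,XZ}. Randrianantoanina and Wu \cite{RW} proved Burkholder-type inequalities for convex moment functions, without sharp constants and under conditions on the Matuszewska--Orlicz indices. See also the recent preprint \cite{NvBE} on a noncommutative von Bahr--Esseen inequality, and \cite{AP} for estimates of H\"older functions of operators that are related to Proposition~\ref{prop:mod}.

Several tools below are borrowed. The reduction to a Taylor remainder, the localization \eqref{eq:loc} and the use of rare jumps for lower bounds come from \cite{P15}. The proof of Proposition~\ref{prop:mod} combines Koplienko's spectral shift function \cite{Ko,GPS}, the truncation familiar from real interpolation, and a decomposition by level sets in the manner of Korneichuk's $\Sigma$-rearrangements \cite{Kor}. Proposition~\ref{prop:uni} is proved by a maximum principle at the edge of the spectrum, for which we know no earlier source.

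\section{Proofs}

Subsection~\ref{s:facts} lists three standard facts. The two propositions are proved in Subsections~\ref{s:uni} and \ref{s:mod}. The corollaries are deduced from Theorem~\ref{th} in Subsection~\ref{s:cor}, and the theorem itself is proved in Subsection~\ref{s:th}.

\subsection{Standard facts}\label{s:facts}

\textbf{(F1)} If $g\in C^1(\R)$ and $(Y_t)$ is a norm-$C^1$ path of self-adjoint elements of $\M$, then $\frac{d}{dt}\tau g(Y_t)=\tau\big(g'(Y_t)\dot Y_t\big)$. For polynomials this follows from cyclicity of the trace, and in general by $C^1$ approximation.

\smallskip\noindent
\textbf{(F2)} For self-adjoint $A,Z\in\M$ there is a finite positive measure $\pi$ on the product of their spectra such that
\[
\tau\big(g_1(A)g_2(Z)\big)=\int g_1(a)g_2(z)\,d\pi(a,z)
\]
for all bounded Borel $g_1,g_2$. It is the joint spectral measure, at the vector $1\in L^2(\M)$, of left multiplication by $A$ and right multiplication by $Z$; cf.\ \cite{Co}. With $Z=A+B$ we get
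\begin{equation}\label{eq:pi}
\Delta_f(A,B)=\int D_f(a,z-a)\,d\pi(a,z).
\end{equation}
In particular, $\Delta_f\ge0$ for convex $f$.

\smallskip\noindent
\textbf{(F3)} Let $g$ be continuous and nondecreasing on $[0,\infty)$, with $g(0)=0$. Then $\tau g(|eYe|)\le\tau g(|Y|)$ for every projection $e$. Also, $\tau g(|Y|)\le\liminf_k\tau g(|Y_k|)$ if $Y_k\to Y$ in measure. These statements hold for semifinite traces as well; see \cite[Lemma 2.5, Corollary 2.8, Lemma 3.4]{FK}.

\subsection{Proof of Proposition~\ref{prop:uni}}\label{s:uni}

\textbf{Step 1: reductions.}
The function $f''$ is locally integrable, nondecreasing on $(-\infty,0)$ and nonincreasing on $(0,\infty)$. For $y>0$ we have $D_f(x,\pm y)=\int_0^y(y-s)f''(x\pm s)\,ds$. Therefore, for all real $y$,
\begin{equation}\label{eq:loc}
M_f(y)=\max\{D_f(x,y)\colon x\text{ lies between $0$ and $-y$}\}.
\end{equation}
So $M_f$ is finite and continuous. The least maximizer $x(y)$ in \eqref{eq:loc} is a locally bounded Borel function, and $\Delta_f(x(B),B)=\tau M_f(B)$. It remains to show that $\Delta_f(A,B)\le\tau M_f(B)$ for all $A$.

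By \eqref{eq:loc}, this inequality is preserved under locally uniform convergence of $f$ and $f'$ within the class considered. We may thus assume that $w:=f''$ is continuous, strictly increasing on $(-\infty,0]$, strictly decreasing on $[0,\infty)$, and tends to $-\infty$ at $\pm\infty$. Indeed, approximate $f''$ in $L^1_{\mathrm{loc}}$ on each closed half-line by continuous monotone functions, match the two values at $0$ by a narrow peak, and subtract $|x|/k$ with $k$ large. We also normalize $\tau(1)=1$.

\smallskip\noindent
\textbf{Step 2: the scalar problem.}
For $\si<w(0)$, let $a_-<0<a_+$ be the roots of $w=\si$, and put
\[
\rho_\si(x):=f'(x)-\si x .
\]
This function decreases from $+\infty$ on $(-\infty,a_-]$, increases on $[a_-,a_+]$, and decreases to $-\infty$ on $[a_+,\infty)$. So we can define $z_+>a_+$, $z_-<a_-$ and $b_\pm$ by
\[
\rho_\si(z_+)=\rho_\si(a_-),\qquad\rho_\si(z_-)=\rho_\si(a_+),\qquad b_\pm:=z_\pm-a_\mp .
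\]
For $\si=w(0)$, set all six numbers equal to $0$. In either case
\begin{equation}\label{eq:rho}
\rho_\si(x)\ge\rho_\si(a_-)=\rho_\si(z_+)\quad\text{for all }x\le z_+ .
\end{equation}

For $\si<w(0)$, the integral $\int_{a_-}^z(w-\si)$ is positive when $a_-<z<z_+$ and negative when $z>z_+$. At a fixed $z\ge0$, it increases when $\si$ decreases. It follows that, as $\si$ decreases from $w(0)$ to $-\infty$, each of $-a_-$, $z_+$, $b_+$ increases strictly and continuously from $0$ to $\infty$. By symmetry, so does each of $a_+$, $-z_-$, $-b_-$.

Take $y=b_+(\si)>0$ and consider
\[
\partial_xD_f(x,y)=f'(x+y)-f'(x)-yw(x).
\]
This is negative for $x\ge0$. If $x<0$ and $\si':=w(x)$, then $x=a_-(\si')$, and the derivative equals $\rho_{\si'}(x+y)-\rho_{\si'}(x)$. It thus has the sign of $b_+(\si')-y$, which is the sign of $a_-(\si)-x$.

Hence the unique maximizer of $D_f(\cdot,y)$ is $a_-(\si)$, and it depends continuously on $y$. The envelope theorem now gives
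\[
M_f'(y)=f'(z_+)-f'(a_-)=\si y .
\]
In the same way, $M_f'(b_-)=\si b_-$. Consequently $M_f\in C^1(\R)$, and by the monotonicity of $b_\pm$
\begin{equation}\label{eq:slope}
yM_f'(y)\ge\si y^2\quad\text{for all }y\in[b_-(\si),b_+(\si)].
\end{equation}

\smallskip\noindent
\textbf{Step 3: an extremal pair.}
Fix $R,\ep>0$ and put
\[
\Phi(A,B):=\Delta_f(A,B)-\tau M_f(B)-\ep\,\tau(A^2+B^2).
\]
We maximize $\Phi$ over all $(\M,\tau)$ with $\tau(1)=1$ and all self-adjoint $A,B\in\M$ of norm at most $R$.

The maximum is attained. To see this, let $\mathfrak A$ be the universal unital $C^*$-algebra generated by two self-adjoint elements of norm at most $R$. Each admissible $(\M,\tau,A,B)$ defines a tracial state on $\mathfrak A$, and every tracial state arises in this way by the GNS construction. The number $\Phi(A,B)$ is the value of that state at a fixed element of $\mathfrak A$, and the set of tracial states is weak$^*$ compact.

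Let $(A,B)$ be a maximizer. We shall show that $A=B=0$. Then $\Phi\le0$ for all admissible pairs, and the proposition follows on letting $\ep\downarrow0$, since $R$ is arbitrary.

Put $Z:=A+B$, and let $\pi$ be as in (F2). From now on, $\si$ is the largest number in $(-\infty,w(0)]$ for which
\[
z_-(\si)\le Z\le z_+(\si).
\]

\smallskip\noindent
\textbf{Step 4: $a_-\le A\le a_+$.}
Suppose that the spectral projection $P:=1_{(-\infty,a_-)}(A)$ is nonzero. Since $a_-\le0$, we have $\|A+tP\|\le R$ for $0\le t\le R$. Since $P$ is a function of $A$, we also have $f'(A+tP)=f'(A)+tw(A)P+o(t)$ in norm. So (F1) and (F2) give
\begin{align*}
\frac d{dt}\Phi(A+tP,B)\Big|_{t=0}
&=\tau\Big(P\big(f'(Z)-f'(A)-w(A)B-2\ep A\big)\Big)\\
&=\int_{\{a<a_-\}}\Big(\int_a^z\big(w(x)-w(a)\big)\,dx-2\ep a\Big)\,d\pi(a,z).
\end{align*}

The inner integral is nonnegative whenever $a<a_-$ and $z\le z_+$. For $z\le a_-$ this holds because $w$ increases on $(-\infty,0]$. For $a_-\le z\le z_+$, the part over $[a,a_-]$ is nonnegative for the same reason. The part over $[a_-,z]$ is at least $\rho_\si(z)-\rho_\si(a_-)$ because $w(a)<\si$, and this is nonnegative by \eqref{eq:rho}.

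Also $-2\ep a>0$ on the set $\{a<a_-\}$, whose $\pi$-measure is $\tau(P)>0$. The derivative is thus positive, which contradicts maximality. So $A\ge a_-$. Replacing $f(x)$ by $f(-x)$ and $(A,B)$ by $(-A,-B)$, we get $A\le a_+$.

If $\si=w(0)$, it follows that $A=Z=0$, and we are done. It remains to exclude the case $\si<w(0)$.

\smallskip\noindent
\textbf{Step 5: the edge of the spectrum.}
Let $\si<w(0)$. By the choice of $\si$, one of the points $z_\pm$ lies in the spectrum of $Z$. By the symmetry just used, we may assume it is $z_+$.

Step 4 gives $b_-\le Z-A\le b_+$. Hence, by \eqref{eq:slope},
\begin{equation}\label{eq:op}
BM_f'(B)\ge\si B^2 .
\end{equation}
Choose an interval $J=[z_+-\delta,z_+]$ with $\delta>0$ so small that
\begin{equation}\label{eq:J}
z>a_+\quad\text{and}\quad\rho_\si(z)-\rho_\si(z_+)<2\ep(z-a_+)\qquad\text{for all }z\in J .
\end{equation}
The projection $Q:=1_J(Z)$ is nonzero. The operators $B_t:=(1-tQ)B(1-tQ)$ with $0\le t\le1$ have norm at most $R$, and $\dot B_0=-QB-BQ$. By maximality and (F1),
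\[
\tau\Big(\big(f'(Z)-f'(A)-M_f'(B)-2\ep B\big)(QB+BQ)\Big)\ge0 .
\]
Together with \eqref{eq:op}, this yields
\[
\operatorname{Re}\tau\Big(Q(Z-A)\big(f'(Z)-f'(A)\big)\Big)\ge(\si+2\ep)\,\tau\big(Q(Z-A)^2\big).
\]
Expand both sides. By cyclicity, each term has the form $\tau(g_1(A)g_2(Z))$, because $Q$ is a function of $Z$. So (F2) turns the last inequality into
\[
\int_{\{z\in J\}}(z-a)\big[\rho_\si(z)-\rho_\si(a)-2\ep(z-a)\big]\,d\pi(a,z)\ge0 .
\]
On the support of $\pi$ we have $a\le a_+$, and so $\rho_\si(a)\ge\rho_\si(z_+)$ by \eqref{eq:rho}. By \eqref{eq:J}, the integrand is then strictly negative. As $\pi\{z\in J\}=\tau(Q)>0$, this is a contradiction. \qed

\subsection{Proof of Proposition~\ref{prop:mod}}\label{s:mod}

Mollification preserves the hypothesis on $f$, so we may assume that $f\in C^2(\R)$. By \eqref{eq:pi} and Taylor's formula, for every $g\in C^2(\R)$
\[
\Delta_g(A,B)=\int_\R g''\,\eta_{A,B},
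\]
where
\[
\eta_{A,B}(\lambda):=\int|z-\lambda|\,1\{\lambda\text{ lies between $a$ and $z$}\}\,d\pi(a,z).
\]
This is Koplienko's function. It is nonnegative, bounded and compactly supported. Taking $g(x)=x^2/2$ shows that its integral is $\frac12\tau(B^2)$.

Fix a smooth compactly supported probability density $\zeta$, and let $\eta:=\eta_{A,B}*\zeta$. For $y>0$, let $\mathcal I_y$ be the family of connected components of the set $\{\eta>y\}$. By Sard's theorem, it is finite for almost all $y$. The layer-cake formula and the hypothesis on $f$ give
\begin{equation}\label{eq:layer}
\int_\R f''\eta=\int_0^\infty\sum_{I\in\mathcal I_y}\int_If''\;dy
\le\int_0^\infty\sum_{I\in\mathcal I_y}\omega(|I|)\,dy .
\end{equation}
We claim that for each $t\in(0,\infty]$
\begin{equation}\label{eq:key}
\int_0^\infty\sum_{I\in\mathcal I_y}\min(|I|,t)\,dy\le\tfrac12\,\tau\psi_t(B).
\end{equation}

For $t=\infty$, the left side is $\int\eta=\frac12\tau(B^2)$. Let now $t<\infty$, and write
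\[
T_t(x):=\max(-t,\min(x,t)),\qquad B_1:=T_t(B),\qquad B_2:=B-B_1 .
\]
Put $\eta_1:=\eta_{A,B_1}*\zeta$ and $\eta_2:=\eta-\eta_1$. Then $\eta_1\ge0$ and $\int\eta_1=\frac12\tau(B_1^2)$. For $g\in C^2(\R)$ with bounded $g'$, (F1) gives
\begin{align*}
\int_\R g''\,(\eta_{A,B}-\eta_{A,B_1})
&=\int_0^1\tau\Big(\big(g'(A+B_1+sB_2)-g'(A)\big)B_2\Big)\,ds\\
&\le2\|g'\|_\infty\,\tau|B_2| .
\end{align*}
So $\eta_{A,B}-\eta_{A,B_1}$ has total variation at most $2\tau|B_2|$ as a distribution, whence $\int|\eta_2'|\le2\tau|B_2|$.

Let $N(y)$ be the number of components of $\{\eta_2>y\}$. For almost all $y>0$, the equation $\eta_2=y$ has exactly $2N(y)$ roots. By Banach's indicatrix formula, $\int_0^\infty N(y)\,dy\le\tau|B_2|$.

Since $\eta_2\le\eta$, each component of $\{\eta_2>y\}$ lies in a single member of $\mathcal I_y$. Thus at most $N(y)$ members of $\mathcal I_y$ meet $\{\eta_2>y\}$, and the others lie in $\{\eta_2\le y<\eta\}$. It follows that
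\[
\sum_{I\in\mathcal I_y}\min(|I|,t)\le tN(y)+\big|\{\eta_2\le y<\eta\}\big| .
\]
The integral of the right side over $y>0$ is at most
\[
t\,\tau|B_2|+\int\eta_1=t\,\tau|B_2|+\tfrac12\tau(B_1^2)=\tfrac12\,\tau\psi_t(B).
\]
This proves \eqref{eq:key}.

For $k=1,2,\dots$, the function $\omega_k(r):=\min(\omega(r),kr)$ is nonnegative and concave on $[0,\infty)$ and vanishes at $0$. So $\omega_k(r)=\int_{(0,\infty]}\min(r,t)\,\nu_k(dt)$ for some positive measure $\nu_k$. Integrate \eqref{eq:key} against $\nu_k$, and note that $\frac12\psi_t(y)=\int_0^{|y|}\min(r,t)\,dr$. We obtain
\[
\int_0^\infty\sum_{I\in\mathcal I_y}\omega_k(|I|)\,dy\le\tau\,\Omega(|B|).
\]
Letting $k\to\infty$ and using \eqref{eq:layer}, we get $\int f''\eta\le\tau\,\Omega(|B|)$. Finally, let the support of $\zeta$ shrink to $0$. \qed

\subsection{Proofs of Corollaries~\ref{cor:cases} and \ref{cor:conc}}\label{s:cor}

For $f\in\F$, the function $M_f$ is nonnegative, even and convex, and $M_f(0)=0$. So it is nondecreasing on $[0,\infty)$. By Lemma~\ref{lem} below, it is either finite everywhere or infinite on $\R\setminus\{0\}$. In the latter case \eqref{eq:h} is trivial, so we may assume the former.

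Note also that random matrices with $\E(X_j\,|\,S_{j-1})=0$ form a v-martingale in our sense, because the elements of $W^*(S_{j-1})$ are $\si(S_{j-1})$-measurable.

\begin{proof}[Proof of Corollary~\ref{cor:cases}]
(i) Identify $x\in\mathbb C^d$ with the $d\times d$ matrix $X$ whose first column is $x$ and whose other columns vanish. Then $\tr f(|X|)=f(\|x\|)$, which settles the finite-dimensional case. In general, project onto the span of the first $d$ vectors of an orthonormal basis. This preserves the condition $\E(X_j\,|\,S_{j-1})=0$, and monotone convergence applies as $d\to\infty$.

(ii) The projections $e\in\M_1$ of finite trace form a net increasing to $1$. For each such $e$, the sequence $(eS_je)$ is a martingale in $L^1(e\M e)$. Also, $eS_ne\to S_n$ in $L^1+L^2$, and hence in measure. Apply the theorem in $e\M e$ and use (F3).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:conc}]
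Let $\E_i$ be the conditional expectation given $\xi_1,\dots,\xi_i$. Apply Theorem~\ref{th}(I) to the martingale $\E Y,\E_1Y,\dots,\E_nY$. Its increments are $\E_iY-\E_{i-1}Y=\E_i(Y-Y^{(i)})$. Since $M_f$ is convex and nondecreasing on $[0,\infty)$, the map $X\mapsto\tr M_f(|X|)$ is convex. Jensen's inequality finishes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{th}}\label{s:th}

We begin with a scalar estimate.

\begin{lemma}\label{lem}
Let $f\in\F$, $b>0$ and $M_f(b)<\infty$. Then for all $x\in\R$ and $r\ge0$
\[
f'(x+r)-f'(x)\le M_f(b)\Big(\frac1b+\frac{2r}{b^2}\Big).
\]
If $r\ge b$, the term $1/b$ may be omitted.
\end{lemma}

\begin{proof}
By rescaling, let $b=1$. Put $m:=M_f(1)=M_f(-1)$ and $F(x):=f(x+1)-f(x)$. Then
\[
F(x)-f'(x)=D_f(x,1)\le m,\qquad f'(x+1)-F(x)=D_f(x+1,-1)\le m .
\]
Adding these gives $F'\le2m$. For $r\ge1$ it follows that
\[
f'(x+r)-f'(x)\le F(x+r-1)-F(x)+2m\le2mr .
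\]
For $\frac12\le r\le1$, the monotonicity of $f'$ gives the bound $2m\le m(1+2r)$. For $r\le\frac12$,
\[
m\ge\int_r^1\big(f'(x+s)-f'(x)\big)\,ds\ge(1-r)\big(f'(x+r)-f'(x)\big),
\]
and $1/(1-r)\le1+2r$.
\end{proof}

\textbf{(I, II)}\quad
Let $h:=M_f$ in case (I) and $h:=2M_f$ in case (II). As noted in Subsection~\ref{s:cor}, we may assume that $h$ is finite. We first check that
\begin{equation}\label{eq:bdd}
\Delta_f(A,B)\le\tau h(|B|)\quad\text{for all bounded self-adjoint }A,B .
\end{equation}
In case (I) this is Proposition~\ref{prop:uni}. In case (II), let
\[
\omega(r):=\inf_{b>0}M_f(b)\Big(\frac1b+\frac{2r}{b^2}\Big).
\]
This function is nonnegative and concave, and $\int_0^b\omega\le2M_f(b)$ for every $b>0$. So \eqref{eq:bdd} follows from Lemma~\ref{lem} and Proposition~\ref{prop:mod}.

By induction, it now suffices to show that
\begin{equation}\label{eq:step}
\tau f(|S+X|)\le\tau f(|S|)+\tau h(|X|),
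\end{equation}
where $S:=S_{j-1}$ and $X:=X_j$. We may assume that $\tau f(|S|)<\infty$. Then $S\in L^1(\M)$, because $f$ grows at least linearly.

Consider the self-adjoint operators
\[
A:=\begin{pmatrix}0&S\\S^*&0\end{pmatrix},\qquad B:=\begin{pmatrix}0&X\\X^*&0\end{pmatrix},
\]
affiliated with the algebra of $2\times2$ matrices over $\M$. Equip this algebra with the trace $\hat\tau:=\frac12\tr\otimes\tau$. Then $|A|$, $|B|$, $|A+B|$ have the same distributions as $|S|$, $|X|$, $|S+X|$, respectively. For bounded Borel $g$, the entries of $g(A)$ belong to $W^*(S)$, so that $\hat\tau(g(A)B)=0$.

Let $A_k:=T_k(A)$ and $B_l:=T_l(B)$, with the truncations $T_t$ of Subsection~\ref{s:mod}. These converge to $A$ and $B$ in $L^1$. Since $\hat\tau(f'(A_k)B)=0$, for each $k$ there is $l\ge k$ with $|\hat\tau(f'(A_k)B_l)|\le1/k$. By \eqref{eq:bdd} and the monotonicity of $f$ and $h$ on $[0,\infty)$,
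\[
\hat\tau f(A_k+B_l)\le\hat\tau f(A)+\hat\tau h(|B|)+1/k .
\]
Letting $k\to\infty$ and using (F3), we obtain \eqref{eq:step}.

\medskip
\textbf{(III)}\quad
Take Hermitian matrices $A,B$ and a Bernoulli variable $\xi$ with mean $\theta$. Let $X_1:=A$, $X_2:=(\xi-\theta)B$, and $X_j:=0$ for $j\ge3$. As $\theta\downarrow0$,
\begin{align*}
\E\tr f(S_n)-\tr f(A)&=\theta\,\Delta_f(A,B)+o(\theta),\\
\E\tr h(|X_2|)&=\theta\tr h(|B|)+o(\theta),
\end{align*}
where $\Delta_f$ is computed with the trace $\tr$. So, if \eqref{eq:h} holds for these martingales for all small $\theta$, then
\begin{equation}\label{eq:nec}
\Delta_f(A,B)\le\tr h(|B|).
\end{equation}
For $1\times1$ matrices this says that $h\ge M_f$. The statement about the constant follows on taking $h=Cf$, which is allowed since $f'(0)=0$.

\medskip
\textbf{(IV)}\quad
Take an integer $d\ge2$ and a number $L>3$, and put $\delta:=d^{-2}$. Let $u\in\F$ be the function whose second derivative on $(0,\infty)$ is
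\[
u''=\begin{cases}
1/\delta&\text{on }[kL,\,kL+\delta],\quad k=1,\dots,d,\\
2&\text{on }[kL+2,\,(k+1)L-1],\quad k=1,\dots,d-1,\\
0&\text{elsewhere.}
\end{cases}
\]
We show that $M_u(1)\le1$, while a projection of rank one can make $\Delta_u$ close to $2$.

\smallskip
\emph{The scalar remainder.}
The intervals on which $u''>0$ are separated by gaps of length at least $1$. So a segment of length $|y|\le1$ overlaps at most one of them, and
\[
M_u(y)\le\max\Big(\frac{\psi_\delta(y)}{2\delta},\,y^2\Big)\le\frac{\psi_\delta(y)}{\psi_\delta(1)}\qquad\text{for }|y|\le1 .
\]
The second inequality holds because $\psi_\delta(1)<2\delta$ and $\psi_\delta(y)/y^2$ is nonincreasing in $|y|$.

In particular, $M_u(1)\le1$. By Lemma~\ref{lem}, $u'(x+r)-u'(x)\le2r$ for $r\ge1$. Hence $M_u(y)\le1+\int_1^{|y|}2r\,dr=y^2$ for $|y|\ge1$. Define $g\in\F$ by
\[
g(y):=\frac{\psi_\delta(y)}{\psi_\delta(1)}+d\Big(|y|-1+\frac1d\Big)_+^2 .
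\]
For $|y|=1+s\ge1$, the first term is at least $1+s$ by convexity, and the second is at least $2s+ds^2$. Thus $g(y)\ge y^2$ for all $y$, and
\[
M_u\le g,\qquad g(1)=1+1/d .
\]
Since $g''$ is bounded and $g(y)\ge y^2$, we have $C_g<\infty$.

\smallskip
\emph{The matrix remainder.}
Let $A:=\operatorname{diag}(L,2L,\dots,dL)$, and let $B$ be the $d\times d$ matrix with all entries equal to $1/d$. It is a projection of rank one. For fixed $d$ and $L\to\infty$, first-order perturbation theory shows that the eigenvalues of $A+B$ are
\[
z_k=kL+1/d+O(1/L),\qquad k=1,\dots,d .
\]
They all lie in $[L,dL+1]$.

Write $u(x)=x^2+v(x)+\ell(x)$, where $\ell$ is affine and $v'(L)=0$. Then $\int_L^{dL+1}|v''|\le7d$, so that $v'$ is bounded on $[L,dL+1]$ uniformly in $L$. Therefore
\begin{align*}
\Delta_u(A,B)&=\tr B^2+\sum_{k=1}^d\big(v(z_k)-v(kL)-v'(kL)/d\big)\\
&=1+\sum_{k=1}^dD_v(kL,1/d)+O(1/L).
\end{align*}
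Here $D_v(kL,1/d)=D_u(kL,1/d)-d^{-2}=1/d-\delta/2-d^{-2}$. Hence
\[
\Delta_u(A,B)=2-\frac3{2d}+O(1/L).
\]

\smallskip
\emph{The moment function.}
For $\ep>0$ let $f:=u+\ep g\in\F$. Then
\[
M_f\le M_u+\ep M_g\le(1+\ep C_g)\,g\quad\text{and}\quad g\le f/\ep,
\]
so that $C_f\le(1+\ep C_g)/\ep<\infty$. Since $u(1)=0$, we have $\tr f(B)=f(1)=\ep(1+1/d)$. Since $g$ is convex, $\Delta_f(A,B)\ge\Delta_u(A,B)$. Thus
\[
\frac{\Delta_f(A,B)}{C_f\tr f(B)}\ge\frac{2-\frac3{2d}+O(1/L)}{(1+1/d)(1+\ep C_g)} .
\]
Choose $d$ large, then $L$ large and $\ep$ small, so that the right side exceeds $\kappa$. Then \eqref{eq:nec} fails for $h=\kappa C_ff$. So \eqref{eq:C} with $C=\kappa C_f$ fails for one of the martingales used in part (III). This completes the proof of Theorem~\ref{th}. \qed

\end{document}
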